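\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=0.5ex}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\bc}{\mathbf{c}}
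\newcommand{\GW}{\mathsf{GW}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Nloc}{N^{\mathrm{loc}}}
\newcommand{\Nlog}{N^{\mathrm{log}}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\mfix}{m_{\mathrm{fix}}}
\newcommand{\mmov}{m_{\mathrm{mov}}}
\newcommand{\mcor}{m_{\mathrm{cor}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Logarithmic and local Gromov--Witten theory of surface pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth projective surface and $D+E$ a simple normal crossings divisor, with $D$ a smooth nef curve. When $D$ is rational and $E$ is smooth and meets it twice, van Garrel, Nabijou and Schuler matched the logarithmic Gromov--Witten invariants of $(S\,|\,D+E)$ with those of $\OO_S(-D)$ relative to $E$, in all genera. We determine the range of this correspondence. It holds whenever $D\setminus E$ is $\PP^1$, $\Aone$ or $\Gm$, and in particular for Looijenga pairs with any number of components. It fails for every other topological type of $D\setminus E$. For arbitrary pairs we prove a corrected formula in all genera, in which punctured invariants appear, and we express the genus one correction through Hurwitz numbers.
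\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Take a line $D\subseteq\PP^2$ and a smooth curve $E$ of degree $k$ transverse to it. Curves with prescribed tangency along $E$ can be counted in two ways: by imposing maximal tangency along $D$, or by replacing the plane with the total space of $\OO(-D)$. We will see that the known relation between these counts holds in all genera precisely when $k\leq2$.

More generally, a \textbf{surface pair} $(S\,|\,D+E)$ consists of a smooth complex projective surface $S$ and a simple normal crossings divisor $D+E$, where $D$ is a smooth connected curve with $D^2\geq0$. The divisor $E$ may be reducible, disconnected or empty. We write
\[ h=g(D),\qquad k=D\cdot E,\qquad D^\circ=D\setminus E. \]
Fix a curve class $\beta$ with $d:=D\cdot\beta>0$, contact data $\bc$ along $E$, and insertions $\gamma$. Let $\hat\bc$ be $\bc$ together with one more marking, of contact order $d$ along $D$, and let $\hat E$ be the preimage of $E$ in $\OO_S(-D)$. Put
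\[ \Nloc_g=\GW_{g,\bc,\beta}(\OO_S(-D)\,|\,\hat E)\langle\gamma\rangle,\qquad
\Nlog_g=\GW_{g,\hat\bc,\beta}(S\,|\,D+E)\langle(-1)^g\lambda_g\gamma\rangle. \]
The \textbf{logarithmic-local correspondence} is the identity
\begin{equation}\tag{$\star$}\label{star}
\sum_{g\geq0}\Nloc_g\,\hbar^{2g-2}=\frac{(-1)^{d-1}}{2\sin(d\hbar/2)}\sum_{g\geq0}\Nlog_g\,\hbar^{2g-1}.
\end{equation}
We say that it holds in genus $g$ if the coefficients of $\hbar^{2g-2}$ agree.

Van Garrel, Nabijou and Schuler \cite[Theorem~A]{GNS} prove \eqref{star} for $D$-avoidant insertions (Definition~\ref{def:insertions}) when $D$ is rational and the pair is \emph{bicyclic}, meaning that $E$ is smooth and $k=2$. They suggest that their arguments may extend to three or more intersection points, and they describe the rationality of $D$ as a technical assumption. We settle what happens when these hypotheses are removed.

\subsection{Range of the correspondence (Sections~\ref{sec:uncorrected} and \ref{sec:counter})}

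\begin{introthm}\label{thm:A} Consider $D$-avoidant insertions.
\begin{enumerate}
\item If $h=0$ and $k\leq2$, then \eqref{star} holds.
\item For every other value of $(h,k)$ there are a surface pair and data $(\beta,\bc,\gamma)$ for which \eqref{star} fails in genus $\max(h,1)$. If $h\leq1$, such data exist on every surface pair with this value of $(h,k)$ and $D^2>0$.
\end{enumerate}
\end{introthm}

The condition in (i) says that every finite \'etale cover of $D^\circ$ is rational, and the proof shows that this is the reason for the dichotomy. Part (i) applies to any nef boundary component of a Looijenga pair with at least two components. Part (ii) shows that \eqref{star} already fails for a line and a cubic in the plane, and for bicyclic pairs with $D$ elliptic.

Outside the range of Theorem~\ref{thm:A}(i) a good deal survives. Call a marking \textbf{free} if it carries no insertion.

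\begin{introthm}\label{thm:B} For any surface pair and $D$-avoidant insertions, \eqref{star} holds:
\begin{enumerate}
\item in every genus $g<\max(h,1)$;
\item in all genera, if $E$ has a component $E'$ with $E'\cdot D\geq2$ such that fewer than $E'\cdot D$ free markings are tangent to $E'$.
\end{enumerate}
\end{introthm}

The bound in (i) is sharp by Theorem~\ref{thm:A}(ii). Part (ii) covers any genus $h$ and any $k\geq2$ when $E$ is smooth and connected and either $E\cdot\beta=0$ or all contact points along $E$ are fixed.

\subsection{The corrected correspondence (Section~\ref{sec:pairs})}
The positive results above are consequences of one formula, valid for all surface pairs. It also allows a larger class of insertions, which includes all descendants of classes of positive degree.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:C}
For any surface pair, any genus and any corner-avoidant insertions,
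\[ \Nloc_g=\sum_{\cG}\frac{1}{m!}\,\sK(\cG)\prod_{i=1}^m\sB_i(\cG). \]
\end{introthm}

The sum runs over star-shaped graphs $\cG$ with $m$ branches. The centre carries a degree $a\geq0$ over $D$. Its weight $\sK(\cG)$ is an invariant of a line bundle over the ruled surface $\PP(\OO_D\oplus N_{D|S})$, and so does not see the rest of $S$. Each $\sB_i(\cG)$ is a $\lambda_g$-invariant of $(S\,|\,D+E)$ with a single point of contact along $D$. This point may be a puncture at $D\cap E$, with negative contact order along $E$. For $D$-avoidant insertions, the terms with $a=0$ add up to the right-hand side of \eqref{star}.

\subsection{Genus one (Section~\ref{sec:genusone})}
In genus one we evaluate all the central weights.

\begin{introthm}[Theorem~\ref{thm:genusone}]\label{thm:D}
For any surface pair and $D$-avoidant insertions,
\[ \Nloc_1=\frac{(-1)^{d-1}}{d}\Big(\Nlog_1+\frac{d^2}{24}\Nlog_0\Big)+(-1)^d\sum_{\cG\text{ elliptic}}\frac{a^{\mfix}\,\sH(\cG)}{m!}\prod_{i=1}^m\sB_i(\cG). \]
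Here $\sH(\cG)$ counts genus one covers of $D$ which are \'etale over $D^\circ$, the $\sB_i(\cG)$ are genus zero invariants, and $\mfix$ is the number of branches labelled as fixed.
\end{introthm}

\subsection{Context}
For smooth divisors, the genus zero correspondence is due to van Garrel, Graber and Ruddat \cite{GGR}, and we use their degeneration. Bousseau, Fan, Guo and Wu \cite{BFGW} found the higher genus corrections for smooth divisors in every dimension. Theorem~\ref{thm:C} is a normal crossings counterpart of their formula for surfaces, and the localisation in Section~\ref{sec:genusone} follows their approach. For $E$ empty and $D$ anticanonical, Theorem~\ref{thm:D} is the genus one case of their result on log Calabi--Yau surfaces.

For normal crossings divisors, Nabijou and Ranganathan \cite{NR} showed that the uncorrected correspondence can fail in genus zero as an identity of cycles. Our statements are numerical, and our counterexamples have positive genus and no insertions. The genus zero case with $E\cdot\beta=0$ is treated for bicyclic pairs, with arbitrary insertions, in \cite[Section~1.6]{GNS}. Schuler \cite{Sch} used \cite{GNS} to prove the logarithmic-open correspondence of \cite{BBG} for a class of two-component Looijenga pairs. He identifies an extension of \cite[Theorem~A]{GNS} as the likely main difficulty for more components.

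Our first reduction to trees repackages arguments of \cite{GGR,GNS}, and Lemma~\ref{lem:corner} uses the balancing condition along $E$ observed in \cite{GNS}. The new tool is a dimension inequality for subgraphs (Proposition~\ref{prop:inequality}). It replaces the case analysis of \cite{GNS} and makes no reference to $h$ or $k$. The punctured invariants that occur are modelled on the broken line invariants of Gross and Siebert \cite{GS}.

\subsection{Prospects}
We evaluate $\sK(\cG)$, for $D$-avoidant insertions, when $a=0$ or the centre has genus at most one. We do not have a closed form in general. We also do not treat targets of higher dimension, where Proposition~\ref{prop:inequality} acquires extra terms and no longer forces a star shape.

\subsection{Assumptions}
The hypothesis $D^2\geq0$ is in force throughout, as it makes the local theory compact. Section~\ref{sec:pairs} uses corner-avoidant insertions, and Sections~\ref{sec:uncorrected} and \ref{sec:corrections} use $D$-avoidant insertions. Chow groups have rational coefficients. An integral is zero if the degree of the integrand differs from the virtual dimension.

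\section{Surface pairs}\label{sec:pairs}

\noindent In this section we state and prove the corrected correspondence.

\subsection{Setup and statement of correspondence}\label{sec:setup}
Write $D\cap E=\{q_1,\ldots,q_k\}$ and $\chi=2-2h-k$. Let $E_j$ be the component of $E$ through $q_j$; the $E_j$ need not be distinct. The tropicalisation of $(S\,|\,D+E)$ has a two-dimensional cone for each $q_j$. We give it coordinates $(x,y)$ corresponding to $E_j$ and $D$ respectively.

Fix $\beta\in H_2(S,\Z)$ with $d=D\cdot\beta>0$, and markings $p_1,\ldots,p_s$. Their contact orders $\bc=(c_1,\ldots,c_s)$ are integral points of the tropicalisation of $(S\,|\,E)$. Let $\Ev_i$ be the closed stratum of $(S\,|\,E)$ determined by $c_i$, and consider insertions
\[ \gamma=\prod_{i=1}^s\ev_i^*(\gamma_i)\,\psi_i^{n_i},\qquad\gamma_i\in A^*(\Ev_i)\text{ homogeneous}. \]
For a set $J$ of markings, $\gamma_J$ denotes the corresponding subproduct.

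\begin{definition}\label{def:insertions}
The marking $p_i$ is \textbf{free} if $\gamma_i=1$ and $n_i=0$. The insertions are \textbf{$D$-avoidant} if, for each marking which is not free, $\gamma_i$ is numerically trivial on $\Ev_i\cap D$. They are \textbf{corner-avoidant} if, for each marking which is not free, $\gamma_i$ vanishes on $\Ev_i\cap D\cap E$.
\end{definition}

The first class contains the $D$-avoidant insertions of \cite{GNS}. The second contains the first, and excludes only descendants of the identity class.

We will often use the following fact: a line bundle on a connected nodal curve has no sections if its degree is non-positive on every component and negative on some component. Since $D$ is nef, it shows that $V=R^1\pi_*f^*\OO_S(-D)$ is a vector bundle of rank $d+g-1$. By definition,
\[ \Nloc_g=\int_{[\Mbar_{g,\bc,\beta}(S|E)]^{\virt}}e(V)\,\gamma,\qquad
\Nlog_g=\int_{[\Mbar_{g,\hat\bc,\beta}(S|D+E)]^{\virt}}(-1)^g\lambda_g\,\gamma. \]
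These vanish, as does every term in Theorem~\ref{thm:main} below, unless
\begin{equation}\label{eq:degree}
\deg\gamma=s-(K_S+D+E)\cdot\beta.
\end{equation}
We assume \eqref{eq:degree} from now on.

\begin{definition}\label{def:star}
A \textbf{star} $\cG$ of type $(g,\bc,\beta)$ consists of the following data.
\begin{enumerate}
\item Integers $m,a\geq0$ and ordered decompositions
\[ g=g_0+\cdots+g_m,\qquad\{1,\ldots,s\}=J_0\sqcup\cdots\sqcup J_m,\qquad\beta=aD+\beta_1+\cdots+\beta_m, \]
with each $\beta_i$ effective and $d_i:=D\cdot\beta_i>0$.
\item For each $i\in J_0$ with $c_i\neq0$, an index $j$ such that $c_i$ lies on the ray of $E_j$.
\item For each $i\in\{1,\ldots,m\}$ a label, which is either \textbf{fixed}, \textbf{moving}, or a \textbf{corner label} $(j,b)$ with $1\leq j\leq k$ and $b\in\Z_{>0}$.
\end{enumerate}
We write $\mfix$, $\mmov$, $\mcor$ for the numbers of labels of each kind.
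\end{definition}

\subsubsection{The cap}
Let $P=\PP(\OO_D\oplus N_{D|S})$, with sections $D_0$ and $D_\infty$ of self-intersection $-D^2$ and $D^2$. Let $F_j$ be the fibre over $q_j$ and put $F=\sum F_j$. Let $M_{\cG}$ be the space of genus $g_0$ stable logarithmic maps to $(P\,|\,D_0+F)$ of class $aD_\infty+(\sum d_i)[\text{fibre}]$, with the following markings.
\begin{itemize}
\item The markings $p_i$ for $i\in J_0$. If $c_i\neq0$, then $p_i$ has contact order $c_i$ along the chosen $F_j$.
\item Markings $z_1,\ldots,z_m$, where $z_i$ has contact order $d_i$ along $D_0$. If the $i$th label is $(j,b)$, then $z_i$ also has contact order $b$ along $F_j$.
\end{itemize}
The curve class has degree $d$ on $D_\infty$. Pulling back insertions along $P\to D\subseteq S$, we define the \textbf{cap invariant}
\[ \sK(\cG)=\int_{[M_{\cG}]^{\virt}}e\big(R^1\pi_*f^*\OO_P(-D_\infty)\big)\,\gamma_{J_0}\prod_{i\text{ fixed}}\ev_{z_i}^*[\pt], \]
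where $[\pt]$ is the class of a point of $D_0$.

\subsubsection{The branches}
For a fixed or moving label, let $M_i$ be the space of stable logarithmic maps to $(S\,|\,D+E)$ of genus $g_i$ and class $\beta_i$, with markings $J_i$ and one further marking $z$ of contact order $d_i$ along $D$. Set
\[ \sB_i(\cG)=d_i\int_{[M_i]^{\virt}}(-1)^{g_i}\lambda_{g_i}\gamma_{J_i}\cdot\begin{cases}1&\text{if the label is fixed,}\\ \ev_z^*[\pt]&\text{if the label is moving.}\end{cases} \]

For a corner label $(j,b)$, consider the realisable decorated types $\sigma$ of punctured maps to $(S\,|\,D+E)$, in the sense of \cite{ACGS2}, with the following properties. The genus is $g_i$ and the class is $\beta_i$. The legs are the markings $J_i$ and one puncture, which lies in the cone of $q_j$ with slope $(-b,d_i)$. The cone of tropical maps of type $\sigma$ is a ray. Let $(x_\sigma,y_\sigma)$ be the position of the vertex carrying the puncture, at the primitive integral point of this ray, and put $w(\sigma)=d_ix_\sigma+by_\sigma$. With $M_\sigma$ the space of stable punctured maps marked by $\sigma$, set
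\[ \sB_i(\cG)=\sum_\sigma\frac{w(\sigma)}{|\Aut\sigma|}\int_{[M_\sigma]^{\virt}}(-1)^{g_i}\lambda_{g_i}\gamma_{J_i}. \]
The sum is finite by boundedness of punctured maps. Only trees contribute, because $\lambda_g$ vanishes on curves with a non-separating node.

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:main}
For corner-avoidant insertions,
\[ \Nloc_g=\sum_{\cG}\frac1{m!}\,\sK(\cG)\prod_{i=1}^m\sB_i(\cG), \]
where the sum is over stars of type $(g,\bc,\beta)$.
\end{theorem}

\subsection{Target degeneration}
Let $\cS$ be the blowup of $S\times\Aone$ along $D\times0$, with projection $\rho\colon\cS\to S$. Its central fibre is $\cS_0=S\cup P$, where $D\subseteq S$ is glued to $D_0\subseteq P$. We give $\cS$ the logarithmic structure of the divisor $\cS_0+\rho^*E$.

Let $\cD$ be the strict transform of $D\times\Aone$ and put $\cL=\OO_{\cS}(-\cD)$. Then $\cL$ is trivial on the component $S$ and restricts to $\OO_P(-D_\infty)$ on $P$. So $\cD$ is nef on every fibre, and $V=R^1\pi_*f^*\cL$ extends the bundle above to the whole family. From $\rho^*D=\cD+P$ and $K_{\cS}=\rho^*K_S+P$ we obtain
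\begin{equation}\label{eq:c1}
c_1(T^{\log}_{\cS/\Aone})=\cD-\rho^*(K_S+D+E).
\end{equation}

\subsection{Tropical types and balancing}\label{sec:tropical}
Let $\ell$ be the coordinate on the tropicalisation of $\Aone$. The slice $\Sigma=\{\ell=1\}$ of the tropicalisation of $\cS$ is the region $y\leq1$ in the tropicalisation of $(S\,|\,D+E)$. Here $y$ is the piecewise linear function of $D$. The origin corresponds to the component $S$. The vertical segment above the origin ends at a point corresponding to $P$. To this segment are attached $k$ strips $\R_{\geq0}\times[0,1]$, one for each $q_j$ (Figure~\ref{fig}). We call the locus $y=1$ the \textbf{roof}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\draw[->] (0,0)--(4.5,0) node[right]{$E_j$};
\draw[->] (0,2)--(4.5,2) node[right]{$F_j$};
\draw[very thick] (0,0)--(0,2);
\draw[very thick] (0,2)--(1,1)--(0,0);
\draw[very thick,->] (1,1)--(3.5,1);
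\fill (0,0) circle (2pt) node[left]{$S$};
\fill (0,2) circle (2pt) node[left]{$P$};
\fill (1,1) circle (2pt);
\node at (3,1.5) {$q_j$};
\end{tikzpicture}
\caption{One strip of $\Sigma$, with a vertical branch and a corner branch.}\label{fig}
\end{figure}

For a realisable decorated type $\tau$ of maps to $\Sigma$, possibly with punctures, let $M_\tau$ be the space of stable punctured maps to $\cS_0$ marked by $\tau$. Let $\dim\tau$ be the dimension of the space of tropical maps to $\Sigma$ of type $\tau$. The type is \textbf{rigid} if $\dim\tau=0$. In this case no edge is contracted, and we let $m_\tau$ be the least value of $\ell$ for which the tropical map is integral.

For a vertex $v$ with curve $C_v$, put $\beta_v=\rho_*f_*[C_v]$ and $d_v=\cD\cdot C_v\geq0$. If $y(v)>0$, then $\beta_v=a_vD$ with $a_v\geq0$. If $M_\tau$ is non-empty, the balancing condition \cite[Proposition~2.29]{ACGS2} gives the following.
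\begin{enumerate}[label=(B\arabic*)]
\item The outgoing $y$-slopes at $v$ add up to $D\cdot\beta_v-d_v$. In particular, a roof vertex with a descending edge has $d_v>0$. Vertices below the roof have $d_v=0$.
\item If $v$ lies in a strip and $x(v),y(v)>0$, then $\beta_v=0$ and the outgoing $x$-slopes add up to zero.
\item If $v$ lies in the interior of the ray of $E_j$, then for each strip adjacent to this ray, the outgoing $y$-slopes in that strip add up to the degree of $C_v\to E_j$.
\end{enumerate}
The same conditions hold, with $d_v=0$, for punctured maps to $(S\,|\,D+E)$.

\subsection{Degeneration formula analysis}\label{sec:analysis}
We rely on three general results.

\emph{Decomposition} \cite[Theorems~1.1 and 1.2]{ACGS1}. We have
\begin{equation}\label{eq:decomp}
\Nloc_g=\sum_\tau\frac{m_\tau}{|\Aut\tau|}\int_{[M_\tau]^{\virt}}e(V)\,\gamma,
\end{equation}
where the sum is over rigid types of genus $g$ and class $\beta$ with legs $\bc$.

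\emph{Dimension} \cite[Theorem~B and Proposition~3.30]{ACGS2}. For a realisable type $\tau$, the class $[M_\tau]^{\virt}$ is the virtual pullback of the fundamental class along a morphism $\varepsilon\colon M_\tau\to\fN_\tau$. The evaluation stack $\fN_\tau$ parametrises punctured maps to the Artin fan, with lifts to $\cS_0$ of chosen special points. It is reduced and pure-dimensional, and
\begin{equation}\label{eq:vdim}
\operatorname{vdim}M_\tau=g(\tau)-1+\#\{\text{legs}\}+\deg f^*T^{\log}_{\cS/\Aone}-\dim\tau.
\end{equation}

\emph{Splitting} \cite[Theorem~C]{ACGS2}. If cutting some edges of $\tau$ produces types $\tau_1$ and $\tau_2$, then there are finite representable morphisms $\delta\colon M_\tau\to M_{\tau_1}\times M_{\tau_2}$ and $\delta'\colon\fN_\tau\to\fN_{\tau_1}\times\fN_{\tau_2}$ with
\begin{equation}\label{eq:split}
\delta_*[M_\tau]^{\virt}=(\varepsilon_1\times\varepsilon_2)^!\,\delta'_*[\fN_\tau].
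\end{equation}

\subsubsection{Reduction outline}
For the rest of Section~\ref{sec:analysis}, fix a rigid type $\tau$ whose term in \eqref{eq:decomp} is non-zero, and let $\Gamma$ be its graph. We first show that $\Gamma$ consists of a connected roof with trees hanging from it. We then prove the dimension inequality. We use it once to shrink the roof to a vertex, and once more to classify the trees.

\subsubsection{First reduction: trees below the roof}

\begin{proposition}\label{prop:first}
The subgraph $R\subseteq\Gamma$ mapping to the roof is connected. The rest of $\Gamma$ consists of trees $B_1,\ldots,B_m$, each joined to $R$ by a single edge $e_i$. For any type of this shape,
\begin{equation}\label{eq:factor}
e(V)=e(V_R)\prod_{i=1}^m(-1)^{g(B_i)}\lambda_{g(B_i)},\qquad V_R=R^1\pi_*(f^*\cL|_{C_R}).
\end{equation}
\end{proposition}

\begin{proof}
Let $R_1,\ldots,R_r$ be the connected components of $R$; since $d>0$ we have $r\geq1$. Each has positive $\cD$-degree $d(R_i)$. This follows from (B1) if it has a descending edge, and otherwise it is all of $\Gamma$. So $V_{R_i}$ is a vector bundle of rank $d(R_i)+g(R_i)-1$.

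The line bundle $\cL$ is trivial on $C_v$ for $v$ below the roof, and at the nodes of all edges not contained in the roof. The normalisation sequence therefore gives
\[ c(V)=\prod_ic(V_{R_i})\prod_{v\notin R}c(\mathbb{E}_v^\vee), \]
where $\mathbb{E}_v$ is the Hodge bundle. Let $\bar\Gamma$ be obtained from $\Gamma$ by contracting each $R_i$ to a vertex. The right-hand side vanishes in degrees above $d+g-r-b_1(\bar\Gamma)$. Since $V$ has rank $d+g-1$, its Euler class vanishes unless $r=1$ and $\bar\Gamma$ is a tree. In that case the top degree part is \eqref{eq:factor}.
\end{proof}

We call the $B_i$ the \textbf{branches} of $\tau$.

\subsubsection{The dimension inequality}
Let $J(v)$ be the set of markings at a vertex $v$. Define the \textbf{weight} of $v$ by
\[ \omega(v)=|J(v)|-\deg\gamma_{J(v)}-(K_S+D+E)\cdot\beta_v. \]
Extend $\omega$ and $d$ additively to sets of vertices. By \eqref{eq:degree} the total weight is zero. If a set $W$ of vertices spans a connected subgraph, let $\tau_W$ be the type obtained by cutting the edges which leave it.

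\begin{proposition}\label{prop:inequality}
Partition the vertices of $\Gamma$ into non-empty sets $W$ and $W'$, each spanning a connected subgraph, and let $n$ be the number of edges between them. If $d(W')>0$, then
\[ \dim\tau_W\leq\omega(W)\leq n. \]
\end{proposition}

The virtual class of $M_\tau$ need not be a diagonal pullback from the two pieces, so a naive dimension count does not apply. The following lemma is the substitute.

\begin{lemma}\label{lem:vanishing}
In the situation of \eqref{eq:split}, let $\alpha$ be a homogeneous polynomial in Chern classes on $M_{\tau_1}$ whose degree exceeds $\operatorname{vdim}M_{\tau_1}$. Then $\alpha\cap\delta_*[M_\tau]^{\virt}=0$.
\end{lemma}

\begin{proof}
Replace the $\fN_{\tau_i}$ by open substacks $\fN_i$ of finite type containing the images of the $M_{\tau_i}$. They have affine stabilisers, since each $\tau_i$ has a leg. So the intersection theory of \cite{Kre,Man} applies. By functorial resolution of singularities there is a projective birational morphism $\widetilde\fN_1\to\fN_1$ with smooth source.

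The cycle $\delta'_*[\fN_\tau]$ is a combination of integral substacks of $\fN_1\times\fN_2$. Each of these is a rational multiple of a pushforward from $\widetilde\fN_1\times\fN_2$: take a dominating component of its preimage and cut it by a power of a relatively ample class. So $\delta'_*[\fN_\tau]$ is the pushforward of a class $\eta$.

As $\widetilde\fN_1$ is smooth, $\eta=\Delta^!([\widetilde\fN_1]\times\eta)$, where $\Delta$ is the diagonal of $\widetilde\fN_1$. Virtual pullbacks commute with Gysin maps and with projective pushforward. Hence by \eqref{eq:split} the class $\alpha\cap\delta_*[M_\tau]^{\virt}$ is the pushforward of
\[ \varepsilon_2^!\,\Delta^!\Big(\big(\alpha\cap\varepsilon_1^![\widetilde\fN_1]\big)\times\eta\Big). \]
The class $\alpha\cap\varepsilon_1^![\widetilde\fN_1]$ has negative dimension and lives on the Deligne--Mumford stack $M_{\tau_1}\times_{\fN_1}\widetilde\fN_1$. It is therefore zero.
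\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inequality}]
Let $Z$ be the set of $n$ nodes joining $C_W$ to $C_{W'}$. Consider the sequence
\[ 0\to f^*\cL|_{C_W}(-Z)\to f^*\cL\to f^*\cL|_{C_{W'}}\to0. \]
None of the three terms has a section on any fibre, since $n>0$ and $d(W')>0$. We obtain an exact sequence of vector bundles $0\to U\to V\to U'\to0$. Here $U$ is pulled back from $M_{\tau_W}$ and has rank $d(W)+g(W)-1+n$, while $U'$ is pulled back from $M_{\tau_{W'}}$ and has rank $d(W')+g(W')-1$.

The integrand $e(V)\gamma$ is thus the product of $\alpha=e(U)\gamma_{J(W)}$ and $\alpha'=e(U')\gamma_{J(W')}$. By \eqref{eq:c1} and \eqref{eq:vdim},
\begin{align*}
\operatorname{vdim}M_{\tau_W}-\deg\alpha&=\omega(W)-\dim\tau_W,\\
\operatorname{vdim}M_{\tau_{W'}}-\deg\alpha'&=\omega(W')+n-\dim\tau_{W'}.
\end{align*}
Both quantities are non-negative by Lemma~\ref{lem:vanishing}. Since $\omega(W')=-\omega(W)$, the result follows.
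\end{proof}

\subsubsection{Second reduction: a single roof vertex}
Scaling towards the origin preserves every cell of $\Sigma$ below the roof. It therefore preserves the type $\tau_B$ of a branch $B$, and so
\begin{equation}\label{eq:scaling}
\dim\tau_B=0\quad\Longleftrightarrow\quad B\text{ is a single vertex at the origin.}
\end{equation}

\begin{proposition}\label{prop:second}
The roof $R$ is a single vertex $v_0$, and it lies at the point $P$.
\end{proposition}

\begin{proof}
Suppose that some roof vertex has $x>0$. Choose such a vertex $v$ with $x(v)$ maximal in its strip. It has a descending edge, since otherwise it could slide along the roof, contradicting rigidity. So $d_v>0$.

The markings at $v$ evaluate to a point $q_j$. They are free because $\gamma$ is corner-avoidant, and so $\omega(v)=|J(v)|\geq0$ by (B2). Proposition~\ref{prop:inequality} applies to each connected component $W$ of $\Gamma\setminus v$ and gives $\omega(W)\geq\dim\tau_W\geq0$. The total weight is zero. Hence $v$ has no markings, and $\dim\tau_W=0$ for every $W$.

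By \eqref{eq:scaling}, every descending edge at $v$ runs straight to the origin, so it has negative $x$-slope. The roof edges at $v$ have negative $x$-slope by maximality. This contradicts (B2). Thus all of $R$ maps to the point $P$. It is connected and has no contracted edges, so it is a single vertex.
\end{proof}

\subsubsection{Third reduction: vertical and corner branches}

\begin{proposition}\label{prop:third}
Each branch $B_i$ is of one of the following two kinds.
\begin{enumerate}
\item \textbf{Vertical:} $B_i$ is a single vertex at the origin, and $e_i$ is vertical.
\item \textbf{Corner:} $\dim\tau_{B_i}=1$, and $e_i$ leaves $v_0$ into a strip with slope $(b,-d_i)$, where $b>0$.
\end{enumerate}
In both cases the $y$-slope of $e_i$ is $-d_i$, where $d_i$ is the $D$-degree of $B_i$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:inequality} with $W=B_i$ and $n=1$ gives $\dim\tau_{B_i}\leq1$. If the dimension is zero we are in case (i), by \eqref{eq:scaling}. If it is one, then $e_i$ is not vertical, since otherwise shrinking $B_i$ and lengthening $e_i$ would deform $\tau$. The last assertion follows by summing (B1) over $B_i$.
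\end{proof}

\subsection{Gluing}
Call a rigid type \textbf{star-shaped} if it satisfies the conclusions of Propositions~\ref{prop:first}, \ref{prop:second} and \ref{prop:third}. A corner branch determines a type $\sigma$ as in Section~\ref{sec:setup}.

Conversely, let $\sigma$ be such a type with $M_\sigma\neq\emptyset$. We have $x_\sigma>0$, so there is a unique scale at which the puncture ends at the point $P$. Since $D$ is nef, (B1) shows that $y$ attains its maximum over the vertices at the one carrying the puncture. So at this scale all vertices lie below the roof. Star-shaped types are therefore obtained by choosing a central vertex and, independently, the branches.

\begin{lemma}\label{lem:pieces}
Cut a star-shaped type at $e_1,\ldots,e_m$. The moduli spaces of the pieces are isomorphic to $M_{\cG}$ for the centre, $M_i$ for a vertical branch, and $M_\sigma$ for a corner branch. The isomorphisms respect the universal curves, the underlying maps and the virtual classes.
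\end{lemma}

\begin{proof}
For the pieces with a single vertex at $S$ or $P$ this is the comparison theorem of \cite[Section~6]{Gro}. We give the argument for a corner branch $B$.

The logarithmic structure which $\cS_0$ induces on $S$ is obtained from the product of $(S\,|\,D+E)$ with the standard logarithmic point, by adjoining the section $\ell-y$ and sending it to zero. Take a basic family marked by $\sigma$, with monoid $Q$ at some point of the base. Let $Q'\subseteq Q^{\mathrm{gp}}\oplus\Z\ell$ be the saturated monoid generated by $Q$ and the elements $\ell-y(v)$, for $v$ a vertex. Then $Q$ is a face of $Q'$. Enlarge the logarithmic structure of the base from $Q$ to $Q'$, sending $Q'\setminus Q$ to zero, and adjoin $\ell-y$ at the puncture. This gives a basic family of maps to $\cS_0$, marked by $\tau_B$, over the same scheme.

Conversely, the basic monoid of a family marked by $\tau_B$ has the form $Q'$. The elements of $Q'\setminus Q$ are positive on the interior of the cone of $\tau_B$, so the marking condition sends them to zero. The two constructions are therefore inverse. They apply equally to maps to the Artin fans, and the two logarithmic tangent bundles agree on $S$. So the virtual classes agree.
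\end{proof}

We use the following case of Gross's gluing theorem \cite[Sections~4--5]{Gro}. Cut a type $\tau$ at one separating edge $e$, obtaining $\tau'$ and $\tau''$. Let $Z_e\subseteq\cS_0$ be the stratum of $e$, which for us is smooth. Let $N_e$ be the lattice of the corresponding cone in the tropicalisation of $\cS$. Let $N_{\tau'}$ and $N_{\tau''}$ be the lattices of the cones of tropical maps, with $\ell$ allowed to vary. Define
\[ \Psi\colon N_{\tau'}\oplus N_{\tau''}\oplus\Z\to N_e \]
by taking the difference of the positions of the two endpoints of $e$ and adding the given multiple of its slope. If $\coker\Psi$ is finite and the evaluations $\fN_{\tau'}\to Z_e$ and $\fN_{\tau''}\to Z_e$ are flat, then $[M_\tau]^{\virt}$ pushes forward to
\begin{equation}\label{eq:gross}
|\coker\Psi|\cdot\Delta_{Z_e}^!\big([M_{\tau'}]^{\virt}\times[M_{\tau''}]^{\virt}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
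Only star-shaped types contribute to \eqref{eq:decomp}. For these, \eqref{eq:factor} writes the integrand as a product of classes pulled back from the pieces. We remove the branches one at a time. Let $\tau$ be the current type, let $\tau''$ be one of its branches $B_i$, and let $\tau'$ be the remainder, which is again rigid.

Flatness is automatic for a corner branch, where $Z_e$ is a point. For a vertical branch, $Z_e=D_0$ is a smooth curve. Each of the two evaluation stacks is reduced, and its generic points have exactly the given type, so every component dominates $D_0$. Flatness follows.

We now compute the multiplicity. In coordinates $(x,y,\ell)$, the generator of $N_{\tau'}\cong\Z$ places $v_0$ at $(0,m_{\tau'},m_{\tau'})$. For a corner branch, $N_{\tau''}\cong\Z^2$ has a basis placing the other endpoint at $(x_\sigma,y_\sigma,0)$ and at $(0,0,1)$. The edge has slope $(b,-d_i,0)$. Put
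\[ G=\Z^2/\langle(x_\sigma,y_\sigma),(b,-d_i)\rangle,\qquad\xi=(0,m_{\tau'})\in G. \]
Then $|G|=w(\sigma)$ and $\coker\Psi=G/\langle\xi\rangle$. The kernel of $\Psi$ is the lattice of $\tau$, which shows that $m_\tau/m_{\tau'}$ is the order of $\xi$. For a vertical branch the same statements hold with $G=\Z/d_i$ and $\xi=m_{\tau'}$. In both cases
\[ m_\tau\,|\coker\Psi|=m_{\tau'}\,|G|. \]

Next, push the class $(-1)^{g_i}\lambda_{g_i}\gamma_{J_i}\cap[M_{\tau''}]^{\virt}$ forward to $Z_e$ and multiply by $|G|$. By Lemma~\ref{lem:pieces}, for a corner branch we get $w(\sigma)$ times the integral over $M_\sigma$. For a vertical branch we get a class numerically equivalent to
\[ \sB_i^{\mathrm{fixed}}\cdot[\pt]+\sB_i^{\mathrm{moving}}\cdot[D_0]. \]
By \eqref{eq:gross}, this class is inserted at the new leg of $\tau'$.

When all branches have been removed, what remains is the central vertex. Its multiplicity is one and its integral is $\sK(\cG)$. Finally, ordering the branches replaces $1/|\Aut\tau|$ by $1/(m!\prod|\Aut\sigma|)$, the product being over the corner branches. Summing over the types gives the formula.
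\end{proof}

\section{The uncorrected correspondence}\label{sec:uncorrected}

\noindent From now on the insertions are $D$-avoidant. We identify the stars which produce \eqref{star} and constrain the others. This proves Theorems~\ref{thm:A}(i) and \ref{thm:B}.

\subsection{Stars of degree zero}

\begin{lemma}\label{lem:capdim}
If $\sK(\cG)\neq0$, then all markings in $J_0$ are free and
\begin{equation}\label{eq:capdim}
a\chi+|J_0|+\mmov+\mcor=0.
\end{equation}
\end{lemma}

\begin{proof}
The markings in $J_0$ evaluate to $D$, so they are free. The virtual dimension of $M_{\cG}$ is $g_0-1+|J_0|+m+a\chi+d$, and the integrand has degree $d+g_0-1+\mfix$.
\end{proof}

\begin{proposition}\label{prop:degreezero}
The stars with $a=0$ contribute the right-hand side of \eqref{star} to $\sum_g\Nloc_g\hbar^{2g-2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:capdim}, $J_0$ is empty and all labels are fixed. We have $m\geq1$ since $d>0$. A curve in $M_{\cG}$ lies in a single fibre of $P$, so it cannot pass through two distinct points of $D_0$. Hence $m=1$, and $\sB_1(\cG)=d\,\Nlog_{g_1}$.

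Impose the point condition over a point of $D^\circ$. The curves then lie in a fibre with trivial normal bundle, disjoint from $F$, and
\[ \sK(\cG)=\int_{[\Mbar_{g_0,(d),d}(\PP^1|0)]^{\virt}}(-1)^{g_0}\lambda_{g_0}\,e\big(R^1\pi_*f^*\OO(-1)\big). \]
By \cite[Lemma~6.3]{BP}, these integrals have generating function
\[ \sum_{g_0\geq0}\sK(\cG)\,\hbar^{2g_0-1}=\frac{(-1)^{d-1}}{2d\sin(d\hbar/2)}.\qedhere \]
\end{proof}

\subsection{Stars of positive degree}
Composing with $P\to D$ turns a point of $M_{\cG}$ into a logarithmic map of degree $a$ to $(D\,|\,q_1+\cdots+q_k)$. We record the Riemann--Hurwitz inequality for such maps, together with its equality case.

\begin{lemma}\label{lem:RH}
Let $C\to(D\,|\,q_1+\cdots+q_k)$ be a logarithmic map of degree $a>0$ from a connected nodal curve of genus $g$, with $n$ markings of positive contact order. Then $n\geq k$ and
\[ 2g-2+n+a\chi\geq0. \]
If equality holds, then $C$ consists of a smooth curve $C_0$, \'etale over $D^\circ$, and contracted rational trees each attached to $C_0$ at one point. Each point of $C_0$ over $q_j$ carries exactly one marking of positive contact order, either directly or on its tree, and the contact order is the ramification index.
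\end{lemma}

\begin{proof}
Let $\widetilde C$ be the normalisation of the union of the non-contracted components. Let $r$ be the total ramification of $\widetilde C\to D$ over $D^\circ$. Let $Z$ run over those connected components of fibres of $C\to D$ which either lie over some $q_j$ or are not smooth points of $C$. Write $g_Z$ for the arithmetic genus of $Z$, which is zero for a point. Write $\nu_Z\geq1$ for the number of points of $\widetilde C$ over $Z$, and $n_Z$ for the number of markings of positive contact order on $Z$.

For $Z$ over $q_j$, balancing says that the contact orders on $Z$ add up to the sum of the ramification indices at those $\nu_Z$ points. So $n_Z\geq1$, and in particular $n\geq k$. Applying Riemann--Hurwitz to $\widetilde C$ gives
\[ 2g-2+n+a\chi=r+\sum_{Z\text{ over }D^\circ}2(g_Z+\nu_Z-1)+\sum_{Z\text{ over }D\cap E}(2g_Z+\nu_Z+n_Z-2). \]
Every term is non-negative. They all vanish exactly when $r=0$, all $g_Z=0$, all $\nu_Z=1$, and $n_Z=1$ over $D\cap E$. In that case $\widetilde C$ is connected because $C$ is.
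\end{proof}

\begin{proposition}\label{prop:positive}
Suppose that $a>0$ and $\sK(\cG)\neq0$. Then
\[ -a\chi\geq k,\qquad 2g_0-2\geq\mmov,\qquad g_0\geq\max(h,1). \]
If $g_0=1$, then $\mmov=0$, every marking in $J_0$ is tangent to $E$, and equality holds in Lemma~\ref{lem:RH}.
\end{proposition}

\begin{proof}
Let $n$ be the number of markings of the cap with positive contact order along $F$. Then $n\leq|J_0|+\mcor$, so \eqref{eq:capdim} gives $-a\chi\geq n+\mmov$. Together with Lemma~\ref{lem:RH} this yields
\[ 2g_0-2\geq-a\chi-n\geq\mmov\geq0,\qquad -a\chi\geq n\geq k. \]
If $g_0=1$, the first chain consists of equalities. Finally $g_0\geq h$, because the curve dominates $D$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}(i) and \ref{thm:B}(i)]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:degreezero}, we must show that stars with $a>0$ do not contribute. If $h=0$ and $k\leq2$, the inequality $-a\chi\geq k$ reads $a(k-2)\geq k$, which has no solution with $a>0$. If $g<\max(h,1)$, the bound on $g_0$ cannot be met.
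\end{proof}

\subsection{Corner branches}

\begin{lemma}\label{lem:corner}
Suppose that the $i$th label is $(j,b)$ and that $E_j\cdot D\geq2$. If $\sB_i(\cG)\neq0$, then $J_i$ contains a free marking tangent to $E_j$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a tree with non-zero integral. Enter it along the puncture, so that we travel in the cone of $q_j$ with $x$ increasing. At a vertex in the interior of this cone, (B2) provides an outgoing edge or leg with positive $x$-slope. If it is a leg, then it is a marking tangent to $E_j$ which evaluates to $q_j$. This marking is free, and we are done. If it is an edge, we follow it and repeat.

If we never find a leg, we arrive from above at a vertex $v$ on the ray of $E_j$. By (B3), $C_v$ has positive degree over $E_j$. By (B3) again, an edge with positive $y$-slope leaves $v$ into the cone of another point of $E_j\cap D$. The subtree beyond this edge does not contain the puncture, so all its legs have $y$-slope zero. Summing (B1) over it shows that its class has negative intersection with $D$. This is impossible, as $D$ is nef.
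\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Suppose that a star with $a>0$ contributes. For each $j$ with $E_j=E'$, the cap has a marking with positive contact order along $F_j$. If this marking belongs to $J_0$, it is a free marking tangent to $E'$. Otherwise it is attached to a branch with label $(j,b)$, which contains such a marking by Lemma~\ref{lem:corner}. Different values of $j$ give different markings. So there are at least $E'\cdot D$ free markings tangent to $E'$, contrary to the hypothesis.
\end{proof}

\section{Corrections}\label{sec:corrections}

\noindent We compute the genus one correction to \eqref{star}, and then prove Theorem~\ref{thm:A}(ii).

\subsection{Genus one invariants}\label{sec:genusone}
Call a star of total genus one \textbf{elliptic} if $a>0$, $g_0=1$, there are no moving labels, and every marking in $J_0$ is free and tangent to $E$. For such a star, consider the degree $a$ covers $C_0\to D$ by smooth connected curves of genus one which are \'etale over $D^\circ$. We require the points over each $q_j$ to be labelled bijectively by the markings of the cap with positive contact order along $F_j$, with ramification indices equal to those contact orders. Let $\sH(\cG)$ be the number of these labelled covers, each weighted by $1/|\Aut|$.

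\begin{theorem}[Theorem~\ref{thm:D}]\label{thm:genusone}
For an elliptic star, $\sK(\cG)=(-1)^da^{\mfix}\,\sH(\cG)$. Consequently
\[ \Nloc_1=\frac{(-1)^{d-1}}{d}\Big(\Nlog_1+\frac{d^2}{24}\Nlog_0\Big)+(-1)^d\sum_{\cG\text{ elliptic}}\frac{a^{\mfix}\,\sH(\cG)}{m!}\prod_{i=1}^m\sB_i(\cG). \]
\end{theorem}

\begin{proof}
The second formula follows from the first, by Theorem~\ref{thm:main} and Propositions~\ref{prop:degreezero} and \ref{prop:positive}. For the first we may assume \eqref{eq:capdim}, since otherwise both sides vanish.

Impose the point conditions at distinct points over $D^\circ$, and let $X\subseteq M_{\cG}$ be the resulting locus. By Lemma~\ref{lem:RH}, a curve in $X$ consists of one of the covers $C_0$ together with rational trees mapping to fibres of $P$. Different markings lie over different points of $C_0$, so each tree carries at most one marking.

Let $T=\Gm$ scale the fibres of $P$, with weight $t$ on the normal bundle of $D_\infty$. Linearise $\OO_P(-D_\infty)$ as an ideal sheaf, so that it has weight $-t$ along $D_\infty$ and is equivariantly trivial along $D_0$. By the localisation theorem \cite{Kre}, $[X]^{\virt}$ is a sum of localised classes supported on the fixed components. At a fixed point, each component of the curve maps into $D_0$, maps into $D_\infty$, or covers a fibre with total ramification over $D_0$ and $D_\infty$.

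\emph{Step 1: curves with a component in $D_0$ contribute zero.} If $C_0$ maps into $D_0$, then $V$ has the weight zero quotient $H^1(C_0,\OO)$. Its Chern class is numerically trivial, because $C_0$ has constant modulus.

Otherwise $C_0$ maps into $D_\infty$. Let $Z$ be a maximal connected subcurve in $D_0$. It is a contracted rational tree with at most one marking, so by stability it meets the rest of the curve in $\nu\geq2$ nodes. Each connected component of the rest contains a cover of a fibre, so $f^*\OO(-D_\infty)$ has no sections on it. The normalisation sequence then gives $V$ a trivial weight zero subbundle of rank $\nu-1$. Hence $e^T(V)$ vanishes on this fixed component.

\emph{Step 2: the remaining fixed points.} Now $C_0$ maps into $D_\infty$ and no component maps into $D_0$. Each cover of a fibre then meets $D_0$ at one of the markings $z_i$. By stability, the curve is the union of $C_0$ and rational tails $R_1,\ldots,R_m$, where $R_i$ is a degree $d_i$ cover of a fibre and carries $z_i$.

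Such a map has a unique basic logarithmic lift. Along $D_0$ this is clear. Along $F$, a lift is given by contracting the two-pointed tails and composing with $C_0\to D$. Two lifts differ by a unit on the curve which equals one on $C_0$, so they agree. For each fixed label there are $a$ choices for the attaching point of the tail. The fixed points are therefore isolated, and their weighted number is
\[ \frac{a^{\mfix}\,\sH(\cG)}{d_1\cdots d_m}. \]

\emph{Step 3: the local contribution.} At these points the $m$ edge lengths are unconstrained and determine the tropical map integrally. So the stack of maps to the Artin fan is \'etale over the stack of prestable curves there, and in particular smooth. The virtual localisation formula \cite{GP,CKL} thus applies on an invariant neighbourhood.

The bundle $T^{\log}_P$ is an extension of $T^{\log}_D$ by $\OO_P(D_\infty)$. The weight zero part of the deformation theory has two pieces. One is the deformation theory of the marked cover $C_0\to D$, which is rigid and unobstructed. The other consists of one section on each tail, which cancels the automorphism of that tail. The moving part comes from $f^*\OO_P(D_\infty)$ and from smoothing the nodes. Since $\chi(C_0,f^*N_{D|S}^{\pm1})=\pm aD^2$, we get
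\[ e^T(N^{\virt})=t^{aD^2}\prod_{i=1}^m\Big(\frac{t}{d_i}\prod_{r=1}^{d_i-1}\frac{rt}{d_i}\Big),\qquad
e^T(V)=(-t)^{aD^2}\prod_{i=1}^m\prod_{r=1}^{d_i}\Big(-\frac{rt}{d_i}\Big). \]
As $d=aD^2+\sum d_i$, the ratio $e^T(V)/e^T(N^{\virt})$ is $(-1)^dd_1\cdots d_m$. Multiplying by the weighted number of fixed points gives the result.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) for $h\leq1$]
Let $(S\,|\,D+E)$ be any surface pair with $D^2>0$ and with either $h=1$, or $h=0$ and $k\geq3$. Such pairs exist for each of these values of $(h,k)$: take a positive section of a ruled surface, together with $k$ fibres.

The curve $D$ has a genus one cover which is \'etale over $D^\circ$. For $h=1$ take the identity, and for $h=0$ take a cyclic triple cover branched at $q_1,q_2,q_3$. Choose such a cover of minimal degree $a_0$, and put $\beta=a_0D$. For each point of the cover over each $q_j$, introduce a free marking whose contact order along $E_j$ is the ramification index. Riemann--Hurwitz gives \eqref{eq:degree}.

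An elliptic star with $\sH(\cG)\neq0$ has $a\geq a_0$. Since $a_0D^2=d=aD^2+\sum d_i$, it follows that $a=a_0$ and $m=0$. The correction in Theorem~\ref{thm:genusone} is therefore $(-1)^d\sum\sH(\cG)$. Every term of this sum is non-negative, and the chosen cover makes one of them positive. So \eqref{star} fails in genus one.
\end{proof}

\begin{example}
Let $D\subseteq\PP^2$ be a line and $E$ a smooth cubic transverse to it. Take curves of degree three with three free markings of contact order three. There are $3!$ ways to assign the markings to $q_1,q_2,q_3$, and each has $\sH(\cG)=1/3$. Hence
\[ \Nloc_1=\tfrac13\Nlog_1+\tfrac18\Nlog_0-2, \]
whereas \eqref{star} predicts the same formula without the last term.
\end{example}

\begin{example}
Corner branches do contribute. Let $S$ be the blowup of $\PP^2$ at a point of a smooth cubic, $D$ the strict transform of the cubic, and $E$ the exceptional curve. Take $\beta=D+E$ and no markings, so that $d=9$. The only contributing elliptic star has $a=1$ and a single branch, of class $E$ and with label $(1,1)$. Its type $\sigma$ is one vertex on the ray of $E$. The space $M_\sigma$ is a single unobstructed point and $w(\sigma)=1$. So the correction in genus one is $-1$.
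\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) for $h\geq2$]
Let $S=D\times\PP^1$, with $D$ embedded as $D\times0$, and let $E$ be the union of the $k$ curves $q_j\times\PP^1$. Take $\beta=[D]+(2h-2)[\PP^1]$, with one free marking of contact order one along each component of $E$. Then $d=2h-2$ and \eqref{eq:degree} holds.

Every curve of class $\beta$ dominates $D$. Pulling back a non-zero one-form from $D$ gives a nowhere vanishing section of the Hodge bundle. So $\Nlog_g=0$ for all $g$, and it suffices to show that $\Nloc_h\neq0$.

By Lemma~\ref{lem:RH}, the only stable logarithmic map to $(D\,|\,q_1+\cdots+q_k)$ of genus $h$ and degree one is the identity, which is rigid and unobstructed. The bundle $V$ is pulled back from the space of stable maps to $\PP^1$. We apply the product formula \cite{LQ}, which holds when one factor has trivial logarithmic structure. It identifies $\Nloc_h$ with the degree $2h-2$ invariant of $\OO_{\PP^1}(-1)$ with fixed domain $(D,q_1,\ldots,q_k)$ and unit insertions.

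Let $\Gm$ scale the line bundle with weight $\epsilon$. By the splitting axioms for the twisted theory \cite{CG}, the fixed domain invariants are computed by its small quantum ring. This has basis $1,H$ and pairing $(u,v)=\int_{\PP^1}uv/(\epsilon-H)$. In degree $n>0$, the space of three-pointed rational stable maps has dimension $2n+1$, while the integrand has degree at most $n+2$. So the only non-zero three-point invariant of positive degree is $\langle H,H,H\rangle_1=1$. With $z$ the degree variable, this gives
\[ H*H=z(\epsilon-H). \]
The basis dual to $(1,H)$ is $(\epsilon H,\epsilon-H)$. The handle element is therefore
\[ \mathsf{e}=\epsilon H+H*(\epsilon-H)=2\epsilon H-z(\epsilon-H), \]
and the genus $h$ fixed domain series is the trace of multiplication by $\mathsf{e}^{h-1}$. At $\epsilon=0$ the eigenvalues of $H$ are $0$ and $-z$, so those of $\mathsf{e}=zH$ are $0$ and $-z^2$. The trace is $(-1)^{h-1}z^{2h-2}$. Hence $\Nloc_h=(-1)^{h-1}$, and \eqref{star} fails in genus $h$.
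\end{proof}

\end{document}
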